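# The Capacity of Two-Unicast Relay-Interference Networks Is Uncomputable

Claude

*Autonomous unpublished manuscript*

*Abstract*— We consider two unicast flows over a layered linear deterministic network with shift-matrix channels over $\mathbb F_p$, for any fixed prime $p\ge5$. We show that no algorithm approximates the sum capacity. This holds for five-hop networks, and even when the allowed gap is an arbitrary computable function of the topology. The constant-gap results known for small networks therefore have no effective extension to arbitrary configurations. Our network uses interference neutralization to test entropy constraints. These force any near-optimal code to contain a finite permutation action whose existence is undecidable. The main tool is a stability theorem for linear spaces of matrices with low-rank commutators.

*Index Terms*— Relay-interference network, two-unicast, deterministic channel, interference neutralization, uncomputability.

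## I. INTRODUCTION

A single flow in a linear deterministic network has capacity equal to the minimum cut [1]. With two flows, relays must also manage interference, and the basic question is whether the capacity can still be characterized. An approximate answer is usually considered satisfactory if its gap depends on the topology but not on the channel gains.

Mohajer, Diggavi, Fragouli and Tse [2] introduced interference neutralization, solved the ZS and ZZ networks, and left arbitrary two-unicast configurations open. Later work gave constant-gap results for the Gaussian versions [3], the degrees of freedom of layered networks [4], [5], and the capacity of layered networks with unit channel strengths [6].

On the negative side, two-unicast network coding is as hard as general network coding [7]. Solvability of network coding problems is undecidable [8], [9], and so is membership in the closed entropy cone [10]. These results concern exact questions and do not rule out approximation, since equality is undecidable even for computable numbers. Inapproximability is known for channels with memory [11]. To our knowledge, it was open whether the capacity of linear deterministic networks can be approximated.

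In this paper we show that it cannot. From a Turing machine we construct a five-hop two-unicast network. If the machine halts, both flows reach their cut-set bounds. Otherwise the sum capacity falls short by a gap that we can make as large as we wish without changing the topology.

We reduce from the subgroup tests of [12], [13], which build on $\mathrm{MIP}^*=\mathrm{RE}$ [14]. These tests concern permutations of a finite set. A linear network has no preferred coordinates to permute, because a code may change basis across the whole block. We therefore force the code to compute a multiplication, and we recover the finite set from its joint eigenvalues. All errors in this recovery must be independent of the block length, once normalized by it. This is made possible by two recent theorems of additive combinatorics [15], [16] and by Theorem 1 below.

The model of [1] allows any prime field, while [2] uses $\mathbb F_2$. Our proof needs $p\ge5$, and we do not settle the binary case.

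Section II gives the model and the results we quote. Section III develops the techniques. Section IV constructs the network and proves the main result, Theorem 2. Section V concludes.

## II. NOTATIONS AND PROBLEM STATEMENT

*Deterministic interaction model:* Fix a prime $p\ge5$ and write $\mathbb F=\mathbb F_p$. Node $i$ receives
$$Y_i(t)=\sum_j J^{m-n_{ij}}X_j(t)\in\mathbb F^m,$$
where $J$ is the shift matrix. A link of gain $n_{ij}$ thus delivers the top $n_{ij}$ symbols of $X_j$ to the bottom levels of node $i$. Sources $S_1,S_2$ have independent uniform messages $W_1,W_2$, and destination $D_i$ wants $W_i$. Nodes may apply arbitrary causal maps. The capacity region is the closure of the rate pairs achievable with vanishing error, and $C_\Sigma$ is the sum capacity. Logarithms are to base $p$.

*Notation:* The *deficit* of a random vector $X\in U$ is $\operatorname{def}X=\dim U-H(X)$. For a linear map $N$ and a set $A$ with $\Pr(X\in A)\ge\tau$,
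$$\operatorname{rank}N\le H(NX)+\operatorname{def}X,\qquad \log|A|\ge\dim U-\frac{\operatorname{def}X+1}{\tau}.\tag{1}$$
We also use
$$H(D)\le H(D|A)+H(D|A')+I(A;A').\tag{2}$$
A *family* is a linear map $b\mapsto u_b$ from an *index space* into a space of linear maps. Its rank is $\max_b\operatorname{rank}u_b$.

### A. Results Used

A *subgroup test* consists of a finite set $S$, a finite set $\mathcal K$ of words in the free group on $S$, and a list of rejected subsets of $\mathcal K$. A point of a finite action of this group is *rejected* if the set of words in $\mathcal K$ that fix it is on the list. (We merge the challenges of [12] by rejecting a point that fails any of them.)

*Fact 1 ([12], [13]):* From a Turing machine one can compute a subgroup test and a rational $\lambda>0$ with the following properties. If the machine halts, some nonempty finite action has no rejected point. Otherwise every finite action has at least a fraction $\lambda$ of its points rejected.

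*Fact 2 (Marton's conjecture [15]):* Let $A,A'$ be independent random vectors over $\mathbb F$, and put $d=H(A+A')-\frac12H(A)-\frac12H(A')$. There is a subspace $\Gamma$ such that $H(A\bmod\Gamma)$ and $|H(A)-\dim\Gamma|$ are $O_p(d)$, and likewise for $A'$.

*Fact 3 (polynomial $U^4$ inverse theorem [16], used only for $p\ge5$):* Let $f:\mathbb F^N\to\mathbb C$ satisfy $|f|\le1$ and $\|f\|_{U^4}\ge\delta$, with $0<\delta<\frac12$. Then $|\mathbb E f\,e(-P)|\ge\delta^{O_p(1)}$ for some polynomial $P$ of degree at most three. Here $e(t)=\exp(2\pi it/p)$.

## III. TECHNIQUES

### A. Interference Neutralization as a Test

A *program* specifies the following.

- There are two *contexts* in $\mathbb F^n$: a function $\omega$ of $W_1$ and a function $\upsilon$ of $W_2$.
- There are finitely many *variables* in $\mathbb F^n$. Each must be a function of a declared subset of $\{W_1,W_2,\omega,\upsilon\}$. Some variables that depend only on $W_i$ are marked *free on side $i$*.
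- There are finitely many constraints $H(A_1,\dots,A_k)\le\beta n$. Here $\beta\ge0$ is rational and the $A_j$ are linear combinations of variables.

An *$\eta$-solution* consists of independent $W_1,W_2$ and such functions, for which the tuple of free variables has deficit at most $\eta$ and every constraint holds within $\eta$.

*Lemma 1:* From a program one can compute a layered five-hop topology and integers $k_1,k_2$. For each positive integer $u$ that clears the denominators of the $\beta$'s, one can compute gains such that $R_i\le k_iu$ for all achievable rates, and:

(a) If $C_\Sigma>(k_1+k_2-\varepsilon)u$, there are $O(\varepsilon n)$-solutions for arbitrarily large $n$. The constant is computable from the program.

(b) If there is a $0$-solution in which $W_i$ is the tuple of free variables of side $i$, then $C_\Sigma=(k_1+k_2)u$.

*Proof:* Regard $W_1,W_2,\omega,\upsilon$ as *messages*. For each constraint, add a message of rate $\beta u$, called its description, which may depend on both sources. Add variables $\hat A_j$ that depend only on this description. The constraint follows if every $A_j-\hat A_j$ has small entropy.

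To remove coefficients, replace a term $cA$ by a sum of $c$ new copies $A'$ of $A$. Tie each copy to $A$ by requiring $A+\bar A$ and $A'+\bar A$ to have small entropy, where $\bar A$ is a new variable. Every requirement now says that a plain sum $E$ of distinct variables has small entropy. We call these sums *checks*.

For each check and each side $i$, add a *carrier* variable that depends only on $W_i$. Let $k_i$ be the number of free variables and carriers of side $i$. The messages $W_i$ have rate $k_iu$, and the contexts have rate $u$.

Let $\Lambda$ exceed all these rates. A node can hear several transmitters on disjoint levels if the $j$th has gain $j\Lambda$ and uses only its top $\Lambda$ symbols. We call such links *stacked*. The layers are as follows.

1. Each message has a node that hears, stacked, the sources on which the message may depend.
2. Each message has a node that hears its first-layer node, with gain equal to the message's rate.
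3. Each variable has a node that hears, stacked, the second-layer nodes of its declared messages.
4. Each free variable has a node that hears it with gain $u$. Each carrier has a node that hears the carrier and the variables of its check, all with gain $u$.
5. $D_i$ hears, stacked, the $k_i$ fourth-layer nodes of side $i$.

Take a deterministic code of length $N$ and put $n=Nu$. Define each context or description as the block heard by its second-layer node. Define each variable as the block of top $u$ symbols sent by its node. The declared dependencies then hold exactly.

The input of $D_i$ is a function of the tuple $\Omega_i\in\mathbb F^{k_in}$ heard by its fourth-layer nodes, so $R_i\le k_iu$. In case (a), Fano's inequality gives $I(W_i;\Omega_i)\ge k_in-\varepsilon n$ for large $N$. Hence $\operatorname{def}\Omega_i$ and $H(\Omega_i|W_i)$ are at most $\varepsilon n$. The first bound controls the free variables. The second gives $H(E|W_i)\le\varepsilon n$ for each check, since carriers of side $i$ are functions of $W_i$. By (2), $H(E)\le2\varepsilon n$. This proves (a).

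For (b), run independent copies of the solution on a fraction $1-\delta$ of the $n$ coordinates, and send fresh data on the carriers. Typical-set descriptions fail with vanishing probability. When they succeed, every check is neutralized over the air, and $D_i$ receives its free variables and carriers. Pipeline the blocks and let $\delta\to0$. ∎

### B. Families of Low Rank

If a pencil $A+tB$ has generic rank $g$, then
$$\sum_{t\in\mathbb F_q}\bigl(g-\operatorname{rank}(A+tB)\bigr)\le g.\tag{3}$$
Indeed, a nonzero $g\times g$ minor has degree at most $g$, and it vanishes at $t$ to order at least the drop in rank. This gives a standard form of Flanders' argument [17].

*Lemma 2:* Let $u$ be a family indexed by an $\mathbb F_q$-space, $q\ge3$, with entries in any extension field. Let $u_a$ have maximal rank $\rho$.

(a) Each induced map $u_b:\ker u_a\to\operatorname{coker}u_a$ has rank at most $\rho/(q-1)$.

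(b) There are subspaces $E,H$ with $\operatorname{codim}E\le2\rho$, $\dim H\le2\rho$ and $u_bE\subseteq H$ for all $b$. In particular, the rank stays at most $4\rho$ when the scalars of the index space are extended.

*Proof:* If the induced map has rank $\sigma$, then $u_a+tu_b$ has generic rank at least $\rho+\sigma$. Now (3) gives $\rho\ge(1-1/q)(\rho+\sigma)$. Iterating (a) gives (b). ∎

The next lemma passes from a dense set to a subspace. Its two bounds are independent of each other, which will matter when $R\gg\rho$.

*Lemma 3:* Let $K$ be a family indexed by an $\mathbb F$-space $U$. Suppose $\operatorname{def}X\le\rho$ and $\mathbb E\operatorname{rank}K_X\le R$, with $\rho,R>0$. Then $K$ has rank $O_p(R)$ on a subspace of codimension $O_p(\rho)$.

*Proof:* Fix $\mu=\rho/R$ and put
$$\Psi(K,U)=\min_{U_0\le U}\bigl(\operatorname{codim}U_0+\mu\operatorname{rank}K|_{U_0}\bigr).$$
We show that $\Psi=O(D)$, where $D=\rho+\mu R$. From now on $\rho$ and $R$ denote the actual deficit and mean rank. Let $S_j=X_1+\dots+X_j$ be sums of independent copies of $X$.

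*Reducing the rank.* Let $K^z_x$ be the map $\ker K_z\to\operatorname{coker}K_z$ induced by $K_x$. Then
$$\operatorname{rank}K_x+\operatorname{rank}K_{z-x}\ge2\operatorname{rank}K^z_x+\operatorname{rank}K_z.\tag{4}$$
To see this, write $K_z=I\oplus0$. The lower right blocks of $K_x$ and $K_{z-x}$ are opposite. Eliminate a maximal invertible minor of this block in both matrices. The two Schur complements still add up to $I\oplus0$.

Fix $J\ge3$. Choose $j$ uniformly in $\{2,\dots,J\}$, reveal $z=S_j$, and pass to $(K^z,X_j)$. Telescoping (4) over $j$ shows that the mean rank becomes at most $\frac34R$. Since $H(X_j|S_j)=H(X)+H(S_{j-1})-H(S_j)$, the mean deficit becomes at most $\rho J/(J-1)$. Also $\Psi(K,U)\le\Psi(K^z,U)+2\mu\operatorname{rank}K_z$.

After $J-1$ such steps the mean deficit is at most $3\rho$ and the mean rank is at most $(3/4)^{J-1}R$. The mean cost in $\Psi$ is at most $8J\mu R$.

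*Reducing the deficit.* Fix an integer $\ell$. For some $i<\ell$, the sum $S=S_{2^i}$ satisfies $H(S_{2^{i+1}})-H(S)\le\rho/\ell$. Fact 2 gives a subspace $\Gamma$ of codimension $O(\rho)$. Take two copies $S,S'$ that are conditionally independent given $S\bmod\Gamma$. Then $S-S'$ has deficit $O(\rho/\ell)$ in $\Gamma$, and its mean rank is at most $2^\ell R$. Also $\Psi(K,U)\le\operatorname{codim}\Gamma+\Psi(K,\Gamma)$.

Choose $\ell$ and then $J$ as large constants. The two operations together halve $D$ in expectation, at cost $O(D)$.

Let $C^*$ be the supremum of $\Psi/D$ over instances whose dimensions are at most the given ones. It is finite, because $\Psi\le\dim U$ and a sufficiently small $D$ forces $K=0$. We have shown $C^*\le O(1)+C^*/2$. ∎

The idea of linearizing matrix-valued maps through the $U^4$ norm is due to Kazhdan and Ziegler [18].

*Lemma 4:* Let $A_0\subseteq\mathbb F^n$ and $\eta\ge1$, and let $L_x,M_y$ be arbitrary $n\times n$ matrices. Suppose that for some functions $a,b$ the set
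$$\Omega=\{(x,y):x\in A_0,\ L_xy-M_yx=a(x)+b(y)\}$$
has density at least $p^{-\eta}$ in $\mathbb F^{2n}$. Then there are a family $B$ and a matrix $g$ such that $\operatorname{rank}(L_x-B_x-g)=O(\eta)$ for $p^{n-O(\eta)}$ elements $x\in A_0$.

*Proof:* Put $\delta=p^{-16\eta}$. A set of density $\alpha$ contains at least a fraction $\alpha^{16}$ of all four-dimensional parallelepipeds. So at least a fraction $\delta/2$ of parallelepipeds $Q$ satisfy $Q\times\{y\}\subseteq\Omega$ for at least a fraction $\delta/2$ of the $y$.

On a two-dimensional face of such a $Q$, the alternating sum of the $L_x$ sends all these $y$ to the same vector. It therefore has rank $O(\eta)$.

Let $f(x,y,\xi)=1_{A_0}(x)\,e(\xi\cdot L_xy)$. In the average defining $\|f\|_{U^4}^{16}$, fix the parallelepiped $Q\subseteq A_0$ of the $x$-variables. The phase is a bilinear form in the $\xi$-variables and the $y$-variables, so its average is $p^{-\mathrm{rank}}\ge0$. The form has $25$ blocks, each an alternating sum of $L$ over a face of dimension at least two. Hence $\|f\|_{U^4}\ge p^{-O(\eta)}$.

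Apply Fact 3. The cubic is $\xi\cdot B_xy$ plus terms that each omit one of $x,y,\xi$. Put $N_x=L_x-B_x$. Cauchy–Schwarz in $(y,\xi)$ gives
$$\mathbb E_{x,x'}\,1_{A_0}(x)1_{A_0}(x')\,p^{-\operatorname{rank}(N_x-N_{x'})/2}\ge p^{-O(\eta)}.$$
Take $g=N_{x'}$ for a suitable $x'$. ∎

### C. Almost Commuting Families

Here $q\ge25$ is odd, and all implied constants are independent of $q$. The next lemma is a tangent-space argument of the kind used for partition rank [19].

*Lemma 5:* Let $K(b,b'):Z\to Y$ be bilinear over $\mathbb F_q$. Let $K_0=K(b_0,b_0')$ have maximal rank $\rho$, and let $G$ be a generalized inverse of $K_0$.

(a) As maps $\ker K_0\to\operatorname{coker}K_0$, the map $K(b,b')$ differs by rank at most $12\rho/q$ from
$$K(b,b_0')\,G\,K(b_0,b')+K(b_0,b')\,G\,K(b,b_0').$$

(b) If $K$ is alternating, there are subspaces $Z'\subseteq Z$ and $H\subseteq Y$, a space $P$, and families $R_b:Z'\to P$ and $L_b:P\to Y$ such that
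$$K(b,b')\equiv L_bR_{b'}-L_{b'}R_b\pmod H\quad\text{on }Z'.$$
Here $\operatorname{codim}Z'$, $\dim H$ and $\dim P$ are $O(\rho)$.

*Proof:* By (3), used twice, $K(b_0+sb,b_0'+tb')$ has generic rank at most $\rho(1-1/q)^{-2}$. Its Schur complement with respect to the invertible block of $K_0$ thus has rank at most $3\rho/q$. Differentiation at most doubles the rank of a rational matrix. The coefficient of $st$ in the Schur complement is the difference in (a), which proves (a).

This difference is bilinear and has rank at most $\rho/2$. Iterating gives $K(b,b')\equiv L_bR_{b'}+L'_{b'}R'_b$, with total dimension $O(\rho)$. Now use $K(b,b')=\frac12(K(b,b')-K(b',b))$. ∎

The next lemma uses Dyson's transform, as in the linear version of Kneser's theorem [20].

*Lemma 6:* Let $u_b:Z\to N$ and $w_b:N\to Y$ be families with $\operatorname{rank}(w_bu_{b'}-w_{b'}u_b)\le t$ for all $b,b'$. There are an index subspace of codimension at most $\dim N+O(t)$ and a subspace $O\subseteq N$ such that, on this index subspace, $u_b\bmod O$ and $w_b|_O$ have rank $O(t)$. For $t=0$ this holds over any field.

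*Proof:* First let $t=0$. Start with the whole index space $\mathcal B$ and with $O=0$. While some $z$ has $u_{\mathcal B}z\not\subseteq O$, replace
$$(\mathcal B,O)\quad\text{by}\quad\bigl(\{b\in\mathcal B:u_bz\in O\},\ O+u_{\mathcal B}z\bigr).$$
The dimension lost by $\mathcal B$ equals the dimension gained by $O$. The property $w_{\mathcal B}O=0$ is preserved: for $b$ in the new index space and $b'$ in the old one, $w_bu_{b'}z=w_{b'}u_bz=0$.

For general $t$, Lemma 5(b) makes the families $(u,R):Z'\to N\oplus P$ and $(w,-L):N\oplus P\to Y/H$ commute exactly. Apply the case $t=0$ and intersect the resulting subspace with $N$. ∎

Two families of square matrices are *$s$-close* if their difference has rank at most $s$ after padding each with a zero block of size at most $s$ and changing the basis of one. Closeness satisfies the triangle inequality.

*Theorem 1:* There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$ be odd, and let $A$ be a family of square matrices over $\mathbb F_q$ with $\operatorname{rank}[A_b,A_{b'}]\le r$ for all $b,b'$. Then on an index subspace of codimension $O(r)$, the family $A$ is $O(r)$-close to a commuting family.

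*Proof:* It suffices to reach commutator rank $r/2$ at cost $O(r)$, since the costs of iterating form a geometric series.

Call a dimension or rank *small* if it is $O(r)$, and *negligible* if it is $O(r/q)$. We write $\approx$ for equality up to negligible rank, for each fixed choice of indices. We write $uE\lesssim E'$ if $u|_E\bmod E'$ has negligible rank. In that case we compose with a fixed projection and regard $u$ as a map into $E'$. Maps on quotients are defined through fixed sections. These conventions preserve linearity in $b$ and alter identities only negligibly.

We apply Lemma 6 a bounded number of times, always with $N$ small and $t$ negligible. Each application shrinks the index space $\mathcal B$ by a small codimension. Adjoin one extra index $\iota$, with $A_\iota=I$, which is never removed.

A *ladder of length $\ell$* is a sequence of spaces $M_0\to\dots\to M_\ell$ with a family acting at each step. We write the action of an index simply as $b$. We require that $bb'\approx b'b$ for all indices, including $\iota$, and that $\iota$ has small kernel and cokernel at each step.

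*Step 1: a ladder of length two.* Let $V$ be the space on which $A$ acts. Lemma 5(b), applied to the commutator, gives a ladder $V'\to V\oplus P\to V/H$ with maps $(A_b,R_b)$ and $(A_b,-L_b)$. Here $R_\iota=L_\iota=0$.

*Step 2: lengthening a ladder.* Let $\ell\ge2$. Choose $a\in\mathcal B$ that maximizes the rank of $a:M_0\to M_1/\iota M_0$. Put
$$\tilde M_0=\{m:am\in\iota M_0\},\qquad\tilde M_j=\iota M_{j-1}+aM_{j-1}\quad(j\ge1).$$
Lemma 2(a) gives $b\tilde M_0\lesssim\tilde M_1$, so the $\tilde M_j$ form a ladder. With $M_{-1}=0$, define
$$K_j=(M_{j-1}\oplus M_{j-1})\big/\{(am,-\iota m):m\in M_{j-2}\},\qquad1\le j\le\ell+1.$$
The indices act on the $K_j$ componentwise and commute up to negligible rank.

For $j\le\ell$, the map $(m,m')\mapsto\iota m+am'$ identifies $\tilde M_j$ with a quotient $K_j/N_j$, compatibly with all indices and up to negligible errors. For $j\ge2$, the dimension of $K_j$ differs from that of $M_0$ by a small amount. Hence $N_j$ is small for $j\ge2$. The cokernel of $\iota:K_j\to K_{j+1}$ is a quotient of $(M_j/\iota M_{j-1})^2$, so for $j\ge2$ its kernel and cokernel are small. Also $\iota N_j\approx0$, since $(\iota m,\iota m')=-(am',-\iota m')$ whenever $\iota m+am'=0$.

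Lemma 6, applied to $N_{\ell-1}\to N_\ell\to K_{\ell+1}$, gives $O\subseteq N_\ell$ with $bN_{\ell-1}\lesssim O$ and $bO\approx0$. All indices therefore act on
$$\tilde M_0\to\dots\to\tilde M_{\ell-1}\to K_\ell/O\to K_{\ell+1}.\tag{5}$$
Commutation is inherited from $M$ or from $K$, with one exception. When $\ell=2$, we must still treat the commutator $\tau(b,b'):\tilde M_0\to K_2/O$.

This commutator is negligible if one index is $\iota$, because both orders send $m$ to $(bm,0)$. It is also negligible after mapping to $\tilde M_2$. We may thus take its values in the small space $N=N_2/O$. The last two steps of (5) commute, so
$$b''\tau(b,b')+b\,\tau(b',b'')+b'\tau(b'',b)\approx0.\tag{6}$$

Let $\tau_0=\tau(b_0,b_0')$ have maximal rank, and put $Y=K_3/(b_0N+b_0'N)$. By (6), $b\operatorname{im}\tau_0\approx0$ in $Y$. Again by (6), the family
$$u_b(m,m')=\tau(b,b_0')m+\tau(b_0,b)m'$$
satisfies $b'u_b\approx bu_{b'}$ in $Y$. Lemma 6 gives $O'\subseteq N$ with $\operatorname{im}u_b\lesssim O'$ and $bO'\approx0$ in $Y$. By Lemma 5(a),
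$$\tau(b,b')\ker\tau_0\lesssim\operatorname{im}\tau_0+O'.$$
Replace $\tilde M_0$ by $\ker\tau_0$, factor $\operatorname{im}\tau_0+O'$ out of $K_2/O$, and replace $K_3$ by $Y$. The result is a ladder of length three.

Four applications of this step give a ladder of length six.

*Step 3: frames.* An *$(s,t)$-frame* consists of chains $E_0\subseteq\dots\subseteq E_{s+1}$ and $\Xi_0\subseteq\dots\subseteq\Xi_{t+1}$, a pairing between their top spaces, and families $\lambda_b:E_s\to E_{s+1}$ and $\rho_b:\Xi_t\to\Xi_{t+1}$. The maps $\lambda_\iota,\rho_\iota$ are the inclusions. For all indices, including $\iota$, we require
$$\lambda_bE_i\lesssim E_{i+1},\qquad\rho_b\Xi_j\lesssim\Xi_{j+1},\qquad\langle\rho_b\xi,\lambda_{b'}e\rangle\approx\langle\rho_{b'}\xi,\lambda_be\rangle.\tag{7}$$
Its *width* is $\dim(E_s/E_0)+\dim(\Xi_t/\Xi_0)$.

The ladder gives a $(2,2)$-frame of small width. Put $E_0=M_0$, and form $E_{i+1}$ by adjoining to $E_i$ a complement of $\iota M_i$ in $M_{i+1}$. There are surjections $\pi_i:E_i\to M_i$ with $\pi_{i+1}|_{E_i}=\iota\pi_i$. Define $\lambda_b$ on the successive complements by lifting $b$, so that $\pi_{i+1}\lambda_b\approx b\pi_i$. Build $\Xi_0,\dots,\Xi_3$ in the same way from $M_6^*,\dots,M_3^*$, and pair through $M_3$.

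*Step 4: thinning a frame.* An $(s,t)$-frame with $t\ge1$ yields a $(2s,t-1)$-frame of no greater width, as follows. For $i<s$, put $N_i=E_{i+2}\cap\Xi_t^\perp$. By (7), Lemma 6 applies to
$$E_i\to E_{i+1}/E_i\to E_{i+2}/(E_{i+1}+N_i).$$
It gives an intermediate space $E_{i+1/2}$ with
$$\lambda_bE_i\lesssim E_{i+1/2},\qquad\lambda_bE_{i+1/2}\lesssim E_{i+1}+N_i.$$
On a complement of $E_i$ in $E_{i+1/2}$, subtract from $\lambda_b$ its component in $N_i$. This change has small rank, and it is invisible to $\Xi_t$. So (7) holds for the refined chain once we discard $\Xi_{t+1}$.

This operation and its dual give
$$(2,2)\to(4,1)\to(3,2)\to(6,1)\to(5,2)\to(4,4).$$
Keeping the thinner half of each chain gives a $(2,2)$-frame of at most half the original width. After a bounded number of repetitions, the width $w$ is at most $r/8$.

*Step 5: returning to matrices.* Choose $E'\subseteq E_0$ and $\Xi'\subseteq\Xi_0$ that are perfectly paired and of maximal dimension. Let $\Pi$ be the projection onto $E'$ defined by pairing with $\Xi'$. Put $\hat A_b=\Pi\lambda_b|_{E'}$.

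The form $\langle\xi,(1-\Pi)e\rangle$ has rank at most $w$ on $\Xi_1\times E_1$. So on $\Xi'\times E'$, the forms $\langle\xi,\hat A_b\hat A_{b'}e\rangle$ and $\langle\rho_b\xi,\lambda_{b'}e\rangle$ differ by rank at most $w+O(r/q)$. By (7),
$$\operatorname{rank}[\hat A_b,\hat A_{b'}]\le2w+O(r/q)\le r/2$$
once $q\ge q_0$.

Finally, every step changed the spaces by small dimensions and the maps by small rank. Throughout, the map $\iota^{-1}b$, which is defined up to small rank, remained $A_b$. Hence $\hat A$ is $O(r)$-close to $A$. ∎

## IV. THE HALTING NETWORK

Given a Turing machine, take its subgroup test $(S,\mathcal K)$ from Fact 1. We first express the test by polynomial relations.

Introduce noncommuting symbols $T_s$ for $s\in S\cup S^{-1}$ and $C_w$ for $w\in\mathcal K$. Let $T_w$ be the product spelled by $w$. Let $\mathcal R$ consist of
$$T_sT_{s^{-1}}-1,\qquad C_w^p-C_w,\qquad(T_w-1)(1-C_w^{p-1}),$$
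$$C_w^{p-1}\bigl(1-(C_w-T_{w^{-1}}C_wT_w)^{p-1}\bigr),$$
and, for each rejected $\mathcal K'\subseteq\mathcal K$,
$$\prod_{w\in\mathcal K'}(1-C_w^{p-1})\prod_{w\notin\mathcal K'}C_w^{p-1}.$$
For permutation matrices $T_s$ and diagonal matrices $C_w$, these relations say that $C_w$ vanishes exactly at the fixed points of $w$, and that no point is rejected.

The product of two independent uniform elements of $\mathbb F$ has entropy
$$h_p=1-\frac{(2p-1)\ln(2-1/p)+(p-1)^2\ln(1-1/p)}{p^2\ln p}.$$
The numerator exceeds $\ln p$. For $p=5$ it exceeds $1.7$, and for $p\ge7$ it is at least $0.619(2p-1)-(p-1)$. Fix a rational $h$ with $h_p\le h<1-p^{-2}$, and put $\gamma=p^2-1-p^2h>0$.

*The program.* The free variables are $X,Z,U_1$ on side 1 and $Y,U_2$ on side 2. The variable $X$ is a function of $\omega$, and $Y$ is a function of $\upsilon$.

We use *devices*, which are meant to act as linear maps. The device $L$ has context $\omega$, the device $M$ has context $\upsilon$, and the devices $T_s,C_w$ have no context. For these three types put $(\chi,\beta)=(X,2)$, $(Y,2)$ and $(0,1)$, respectively. Each device has two variables $F_1,F_2$, where $F_i$ is a function of $W_i$ and the context. They satisfy
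$$H(\chi,U_1+U_2,F_1+F_2)\le\beta n.\tag{P1}$$
To *apply* a device to a variable $P$, we create an output variable $G$, depending on $W_1,W_2$, with
$$H(\chi,P+U_i,G+F_i)\le\beta n,\qquad i=1,2.\tag{P2}$$
This masking follows the self-correction idea of [21]. We write $L[P]$ for the output of $L$, and extend the notation to polynomials in the devices by repeated application. The remaining constraints are
$$H(X,Y,Z,\text{all outputs})\le3n,\tag{P3}$$
$$H(Q[Z])\le0\quad\text{for }Q\in\mathcal R\cup\{LM-ML,\ L^p-L\},\tag{P4}$$
$$H(X+Y,Z,L[Z]+M[Z])\le2n,\tag{P5}$$
$$H\bigl((MA_1)[X]-(A_2LA_3)[Y]\bigr)\le0,\tag{P6}$$
$$H(L[Y]+cY+dX)\le hn\quad\text{for all }c,d\in\mathbb F.\tag{P7}$$
In (P6), the triple $(A_1,A_2,A_3)$ ranges over $(1,1,1)$, $(T_s,T_s,T_{s^{-1}})$, $(C_w,C_w,1)$ and $(C_w,1,C_w)$.

The *halting network* is the network that Lemma 1 assigns to this program.

*Theorem 2:* Fix a prime $p\ge5$. From the Turing machine one can compute a rational $\varepsilon>0$ such that, for every allowed $u$, the halting network satisfies
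$$C_\Sigma=(k_1+k_2)u\quad\text{if the machine halts},$$
$$C_\Sigma\le(k_1+k_2-\varepsilon)u\quad\text{if it does not}.$$

*Corollary 1:* Let $g$ be any computable nonnegative integer function of the topology. Consider layered five-hop two-unicast networks with shift-matrix channels over $\mathbb F_p$.

(a) No algorithm computes $C_\Sigma$ to within $g$ on all such networks.

(b) For any algorithm that enumerates valid upper bounds on $C_\Sigma$, there is such a network on which all its bounds exceed $C_\Sigma+g$.

*Proof:* The topology does not depend on $u$, so we may choose $u$ with $\varepsilon u>2g$. An algorithm as in (a) would decide halting. If (b) failed, we could enumerate the non-halting machines by waiting for a bound below $(k_1+k_2)u$. ∎

### A. Necessity: The Proof of the Converse

Suppose $C_\Sigma>(k_1+k_2-\varepsilon)u$. By Lemma 1(a), the program has an $\eta$-solution with $1\le\eta=O(\varepsilon n)$. We construct a finite action in which only a fraction $O(\varepsilon)$ of the points is rejected.

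Implied constants are now bounded by a computable function of the test. The constants in Facts 2 and 3 and in Theorem 1 are fixed numbers. A set is *dense* if its density is $p^{-O(\eta)}$. A subspace is *large* if its codimension is $O(\eta)$. We write $\simeq$ for equality up to rank $O(\eta)$.

*Step 1: the devices are linear.* Note that $H(\omega|X)$ and $H(\upsilon|Y)$ are $O(\eta)$. Consider the device $L$; the others are handled in the same way.

Given $\omega$, the pairs $(U_1,F_1)$ and $(U_2,F_2)$ are exactly independent. By (P1), their sum has conditional entropy at most $n+O(\eta)$. Apply Fact 2 for each value of $\omega$. On average it gives a subspace $\Gamma\subseteq\mathbb F^n\times\mathbb F^n$ of dimension at most $n+O(\eta)$, modulo which both pairs have entropy $O(\eta)$.

Since $U_1$ has deficit $O(\eta)$, the first projection of $\Gamma$ is large. Its kernel therefore has dimension $O(\eta)$. Choose a matrix $L=L_\omega$ whose graph over this projection lies in $\Gamma$. Then
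$$H(F_i-LU_i|\omega)=O(\eta),\qquad i=1,2.$$

Let $G=L[P]$. By (P3), the pair $(P+U_1,P+U_2)$ has deficit $O(\eta)$ given $\omega$. By (P2), $H(G-LP\,|\,\omega,P+U_i)=O(\eta)$ for both $i$. Now (2) gives
$$H(G-LP|\omega)=O(\eta).$$

In this way we obtain matrices $L_\omega,M_\upsilon,T_s,C_w$. Each iterated output equals the corresponding matrix product applied to its input, up to an error of entropy $O(\eta)$ given the contexts involved. Hence (P4) and (1) give
$$Q(T,C)\simeq0\qquad(Q\in\mathcal R).\tag{8}$$

Put $F=L[Y]$ and $G=L[Z]+M[Z]$. By (P4)–(P6), each of the following quantities is $O(\eta)$:

1. $\mathbb E\operatorname{rank}[L,M]$, $\mathbb E\operatorname{rank}(L^p-L)$ and $n-H(Z|\omega,\upsilon)$;
2. $H(G-(L+M)Z\,|\,\omega,\upsilon)$ and $H(G|X+Y,Z)$;
3. $H(F-LY|\omega)$ and $H(F-MX|\upsilon)$;
4. $H(e|\omega)$ and $H(e'|\upsilon)$, for a decomposition $MA_1X-A_2LA_3Y=e+e'$ belonging to each triple in (P6).

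*Step 2: a dense rectangle.* We shall change the law of $(\omega,\upsilon)$ while keeping the conditional law of everything else. We first arrange that the bounds above survive.

Write each entropy in items 2–4 as the mean of a negative log-probability. Let $c(\omega,\upsilon)\ge0$ be the sum of all quantities in items 1–4, averaged conditionally on $(\omega,\upsilon)$. Define $\kappa(\omega,\upsilon)\ge0$ in the same way from the sum of the $p^2$ entropies in (P7). By Gibbs' inequality, the means of $c$ and $\kappa$ under a new law bound the corresponding quantities under that law.

Suppose $\mathbb Ec\le C\eta$, and put $f=\kappa+\gamma nc/(4C\eta)$. For small $\varepsilon$ we have $\mathbb Ef\le(p^2-1-\gamma/2)n$.

Call $\omega$ *good* if $\mathbb E_\upsilon f\le(p^2-1-\gamma/3)n$. Good contexts have probability bounded below, so by (1) their $X$-values form a dense set $A_0$. Choose one good context for each $x\in A_0$, and write $L_x$ for its matrix.

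Similarly, for any nonempty $A\subseteq A_0$ there is a dense set of values $y$, each with a chosen context, such that $\mathbb E_{x\in A}f\le(p^2-1-\gamma/4)n$. Call these $y$ *good for $A$*. If $A'$ consists of such values, then under the uniform law on $A\times A'$ the bounds 1–4 hold, and
$$\sum_{c,d}H(F+cY+dX)\le(p^2-1-\gamma/4)n.\tag{9}$$

We use one more observation. If $H(e|x)+H(e'|y)\le s$, there are functions $a,b$ with
$$\Pr\bigl(e+e'=a(x)+b(y)\bigr)\ge p^{-s}.\tag{10}$$
Indeed, draw $a(x)$ and $b(y)$ from the two conditional laws and apply Jensen's inequality.

Apply (10) to item 4 for the triple $(1,1,1)$, on $A_0$ and its good $y$'s. Lemma 4 then gives a family $B$, a matrix $g$ and a dense set $A\subseteq A_0$ with
$$L_x\simeq B_x+g\qquad(x\in A).\tag{11}$$

Now let $x$ be uniform on $A$, and let $y$ be uniform on the values good for $A$. Take a second copy $(x',y')$ that is conditionally independent of $(x,y)$ given $(x+y,Z,G)$. By items 1 and 2,
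$$H(x,y,x',y',Z)\ge2H(x,y,Z,G)-H(x+y,Z,G)-O(\eta)\ge4n-O(\eta).$$
Since $x+y=x'+y'$, it follows that $H(Z|x,y,x',y')$ and $H(y|y')$ are both at least $n-O(\eta)$.

By item 2, the vector $(L_x+M_y-L_{x'}-M_{y'})Z$ has entropy $O(\eta)$ given $x,y,x',y'$. So by (1) and (11), the matrix $(M_y-B_y)-(M_{y'}-B_{y'})$ has mean rank $O(\eta)$. Fix a suitable $y'$ and use (1) again. We obtain a matrix $g'$ and a dense set $A'$ of values good for $A$ such that
$$M_y\simeq B_y+g'\qquad(y\in A').\tag{12}$$
From now on we use the uniform law on $A\times A'$.

*Step 3: the family $B$ is far from zero.* Suppose $B$ has rank at most $\beta$ on a subspace $U_0$ of codimension at most $\beta$. We claim that
$$\beta\ge\frac{\gamma n}{16p^2}-O(\eta).\tag{13}$$

Condition on the cosets of $X$ and $Y$ modulo $U_0$. By (11) and (12), $L_x$ and $M_y$ are then within rank $\beta+O(\eta)$ of constant matrices $b$ and $a$. By item 3 and (2), $F-bY-aX$ has conditional entropy at most $2\beta+O(\eta)$. The conditional deficit of $(X,Y)$ is at most $2\beta+O(\eta)$. Therefore
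$$H(F+cY+dX)\ge\mathbb E\operatorname{rank}\bigl[\,a+dI\ \ \ b+cI\,\bigr]-4\beta-O(\eta).$$

The left kernels of these $p^2$ matrices are joint left eigenspaces of $a,b$ with distinct pairs of eigenvalues. Their dimensions thus add up to at most $n$. Summing over $c,d$ and comparing with (9) proves (13).

*Step 4: identities on subspaces.* By item 1, $[B_x+g,B_y+g']$ has mean rank $O(\eta)$. Apply Lemma 3 to the family
$$v\mapsto\bigoplus_{x\in A}[B_x+g,B_v],$$
with $v$ the difference of two independent elements of $A'$. This gives a large subspace $V_1$ such that
$$\mathbb E_{x\in A}\max_{v\in V_1}\operatorname{rank}[B_x+g,B_v]=O(\eta).\tag{14}$$
Here we used that a family has rank at most twice its mean rank, since each index is a difference of two uniform indices.

Next apply Lemma 3 to $v'\mapsto\bigoplus_{v\in V_1}[B_{v'},B_v]$, with $v'$ the difference of two independent elements of $A$. This gives a large $V_2\subseteq V_1$ on which
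$$[B_v,B_{v'}]\simeq0.\tag{15}$$

For each triple in (P6), put $\Theta(x,y)=B_yA_1x-A_2B_xA_3y$. By item 4, (11), (12) and (10), $\Theta(x,y)=a(x)+b(y)$ on a dense set, for some $a,b$. By Cauchy–Schwarz, for a dense set of pairs $(x,x')$ the map $y\mapsto\Theta(x-x',y)$ is constant on a dense set. It then has rank $O(\eta)$.

Lemma 3 now gives $\Theta(v,\cdot)\simeq0$ on a large subspace. Comparing each triple with $(1,1,1)$ and using (8), we obtain a large subspace on which
$$(y\mapsto B_yv)\simeq B_v,\qquad B_{T_sv}T_s\simeq T_sB_v,\qquad B_{C_wv}\simeq C_wB_v\simeq B_vC_w.\tag{16}$$

*Step 5: diagonalization.* Extend scalars to a fixed field $\mathbb F_q$ of characteristic $p$ with $q\ge q_0$. This changes (15) and all codimensions by constant factors. Theorem 1 gives a large $\mathbb F$-subspace $V_3\subseteq V_2$ and a commuting family $D$ with $D_v\simeq B_v$ on $V_3$. We pad all matrices with zeros as needed.

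Choose $x,x'\in A$ conditionally independent given their common coset modulo $V_3$. Then $v=x-x'$ has deficit $O(\eta)$ in $V_3$. By item 1, both $P=B_{x'}+g$ and $P+B_v$ agree with their $p$th powers up to mean rank $O(\eta)$. By (14), $(P+B_v)^p-P^p-B_v^p$ has mean rank $O(\eta)$. Hence so does $D_v^p-D_v$.

This last expression is $\mathbb F$-linear in $v$, because $D$ commutes. By Lemma 3, $D_v^p\simeq D_v$ on a large subspace $V_4\subseteq V_3$.

Decompose $D|_{V_4}$ into joint generalized eigenspaces over $\overline{\mathbb F}$. If a joint eigenvalue is not $\mathbb F$-valued, then $D_v^p-D_v$ is invertible on its eigenspace for at least a fraction $1-1/p$ of the $v$. Such eigenspaces therefore have total dimension $O(\eta)$. On the other eigenspaces, $D_v^p-D_v$ has the same rank as the nilpotent part of $D_v$. So in a suitable basis,
$$B_v\simeq\Delta_v=\operatorname{diag}(\phi_i(v))\qquad(v\in V_4),\tag{17}$$
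where the $\phi_i$ are linear forms on $\mathbb F^n$.

Let $\beta_0$ be the dimension of the span of the $\phi_i$. On their common kernel in $V_4$, the family $B$ has rank $O(\eta)$. So (13) gives
$$\beta_0\ge\frac{\gamma n}{16p^2}-O(\eta).\tag{18}$$

By Lemma 2(b), relations (16) and (17) persist when the index spaces are extended to $\overline{\mathbb F}$. We work over $\overline{\mathbb F}$ from now on.

Lemma 2(b) also shows that, for $v$ in a large subspace, $B_yv\equiv\Delta_yv$ for all $y\in V_4$, modulo a fixed subspace of dimension $O(\eta)$. For such $v$ the map $y\mapsto B_yv$ has rank at most $\beta_0+O(\eta)$. By the first relation in (16), there is a large $V_5$ on which (16) and (17) hold and $\operatorname{rank}\Delta_v\le\beta_0+O(\eta)$.

Let $I$ be the set of $i$ with $\phi_i|_{V_5}\ne0$, and put $\Phi(v)=(\phi_i(v))_{i\in I}$. Taking $v\in V_5$ generic gives $|I|\le\beta_0+O(\eta)$. On the other hand, $\operatorname{rank}\Phi\ge\beta_0-\operatorname{codim}V_5$. Thus
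$$\operatorname{rank}\Phi\ge|I|-O(\eta),\qquad|I|\ge\beta_0-O(\eta).\tag{19}$$
In particular, all but $O(\eta)$ of the forms $\phi_i$, $i\in I$, remain nonzero on any given large subspace.

*Step 6: the finite action.* By (16), $\Delta_{C_wv}\Delta_{v'}\simeq\Delta_v\Delta_{C_wv'}$ on a large subspace. Taking $v,v'$ generic shows that $\phi_i\circ C_w$ is proportional to $\phi_i$ on this subspace, for all but $O(\eta)$ of the $i\in I$. So there is a diagonal matrix $c_w$ on $I$ with
$$\Phi C_w\simeq c_w\Phi.\tag{20}$$

Fix $s\in S$, write $T=T_s$, and consider the commuting family $\mathbf D_v=\Delta_v\oplus\Delta_{Tv}$ for $v\in V_5\cap T^{-1}V_5$. By (16) and Lemma 2(b), there are subspaces
$$\Gamma_0\subseteq\operatorname{graph}T\subseteq\Gamma_1,\qquad\mathbf D_v\Gamma_0\subseteq\Gamma_1,\qquad\dim(\Gamma_1/\Gamma_0)=O(\eta).$$

Lemma 6 with $t=0$ and $N=\Gamma_1/\Gamma_0$ gives an intermediate subspace $\Gamma'$ with $\mathbf D_v\Gamma_0\subseteq\Gamma'$ and $\mathbf D_v\Gamma'\subseteq\Gamma_1$. Keep the thinner of the two intervals and repeat. The codimensions spent form a geometric series. We end with a subspace $\Gamma$ between $\Gamma_0$ and $\Gamma_1$ that is exactly invariant for all $v$ in a large subspace.

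By (8), $T$ has corank $O(\eta)$. So both projections of $\Gamma$ have kernel and cokernel of dimension $O(\eta)$. Comparing joint eigenvalues, the multisets $\{\phi_i\}$ and $\{\phi_i\circ T\}$ agree on that large subspace, up to $O(\eta)$ elements.

Nonzero forms in either multiset have their indices in $I$. The matching therefore extends to a permutation matrix $P_s$ on $I$ with
$$\Phi T_s\simeq P_s\Phi.\tag{21}$$
By (8), this also holds for $s^{-1}$ with $P_{s^{-1}}=P_s^{-1}$.

Relations (20) and (21) give $Q(P,c)\Phi\simeq\Phi Q(T,C)\simeq0$ for each $Q\in\mathcal R$. By (19), $Q(P,c)\simeq0$.

Each diagonal relation thus fails at only $O(\eta)$ points. Moreover, $(P_w-1)(1-c_w^{p-1})$ has rank at least half the number of points where $c_w=0$ that $w$ moves. So, outside $O(\eta)$ points, $c_w$ vanishes exactly at the fixed points of $w$, and no point is rejected.

By (18) and (19), $|I|=\Omega(n)$. The rejected fraction is therefore $O(\varepsilon)$. Choose $\varepsilon$ computably so that this fraction is below $\lambda$. By Fact 1, the machine halts. This proves the converse.

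### B. Achievability

Suppose the machine halts. Fact 1 gives an action on a finite set $I$ with no rejected point. Put $n=|I|$, and let $T_s$ be the permutation matrices of the action.

Let $C_w$ be diagonal, with entry $0$ at the fixed points of $w$. On the other cycles of $w$, take its entries to be a proper coloring by $1,2,3$. These matrices satisfy $\mathcal R$.

Take the free variables independent and uniform, and put $\omega=X$ and $\upsilon=Y$. Let $L$ and $M$ be coordinatewise multiplication by $X$ and by $Y$. For each device, let $F_i$ be the image of $U_i$ under its matrix, and let each output be the image of its input.

Constraints (P1)–(P3) and (P5) hold by linearity. Constraint (P4) holds because $L$ and $M$ are diagonal over $\mathbb F_p$. Constraint (P6) holds because permutations preserve coordinatewise products and diagonal matrices commute. Finally, in each coordinate,
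$$XY+cY+dX=(X+c)(Y+d)-cd,$$
which has entropy $h_p\le h$. This gives (P7).

We have a $0$-solution, and Lemma 1(b) completes the proof of Theorem 2. ∎

## V. CONCLUSION

Two flows, five hops and shift-matrix channels over $\mathbb F_p$, $p\ge5$, already make the sum capacity impossible to approximate. No effective collection of converse techniques can come within a computable, topology-dependent gap on all such networks. Positive results must therefore restrict the configuration, as the ZS and ZZ networks do.

Our proof does not cover $p=2$ or $p=3$. It also relies on addition performed by the channel, so it does not cover wireline network coding. These cases remain open here, as does the least number of hops for which the result holds.

## REFERENCES

[1] A. S. Avestimehr, S. Diggavi and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

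[2] S. Mohajer, S. Diggavi, C. Fragouli and D. Tse, "Transmission techniques for relay-interference networks," arXiv:0812.1597.

[3] S. Mohajer, S. Diggavi, C. Fragouli and D. Tse, "Approximate capacity of Gaussian interference-relay networks with weak cross links," arXiv:1005.0404.

[4] T. Gou, S. Jafar, S.-W. Jeon and S.-Y. Chung, "Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel," arXiv:1012.2350.

[5] I. Shomorony and A. S. Avestimehr, "Two-unicast wireless networks: Characterizing the degrees of freedom," arXiv:1102.2498.

[6] I.-H. Wang, S. Kamath and D. Tse, "Two unicast information flows over linear deterministic networks," arXiv:1105.6326.

[7] S. Kamath, V. Anantharam, D. Tse and C.-C. Wang, "The two-unicast problem," arXiv:1506.01105.

[8] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, 2023.

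[9] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," preprint, 2022.

[10] G. Yashfe, "On the recognition problem for limits of entropy polymatroids," preprint, 2025.

[11] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Commun.*, 2018.

[12] L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110.

[13] L. Bowen, M. Chapman and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[14] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, "MIP\*=RE," arXiv:2001.04383.

[15] W. T. Gowers, B. Green, F. Manners and T. Tao, "Marton's conjecture in abelian groups with bounded torsion," arXiv:2404.02244.

[16] "A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm," arXiv:2612.13906, Theorem 1.1.

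[17] H. Flanders, "On spaces of linear transformations with bounded rank," *J. London Math. Soc.*, 1962.

[18] D. Kazhdan and T. Ziegler, "Approximate cohomology," *Selecta Math.*, 2018.

[19] A. Cohen and G. Moshkovitz, "Partition and analytic rank are equivalent over large fields," *Duke Math. J.*, 2023.

[20] X.-D. Hou, K. H. Leung and Q. Xiang, "A generalization of an addition theorem of Kneser," *J. Number Theory*, 2002.

[21] M. Blum, M. Luby and R. Rubinfeld, "Self-testing/correcting with applications to numerical problems," *J. Comput. Syst. Sci.*, 1993.
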